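\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\td}{trdeg}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hasse}{\mathsf H}
\newcommand{\one}{\mathbf 1}

\title[Brascamp--Lieb inequalities over every field]{From Joints to Polynomial Maps:\\ Brascamp--Lieb Inequalities over Every Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

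\begin{document}

\begin{abstract}
The discrete Brascamp--Lieb inequality bounds a finite subset of a vector space in terms of its images under linear maps, provided that the dimensions of all subspaces obey the corresponding bound.
Slavov conjectured that this remains true for morphisms of varieties, with subvarieties in place of subspaces.
He also conjectured that a finite subset $E$ of an $r$-dimensional symplectic space contains $O_r(\abs{E}^{3r/4})$ bases with a given Gram matrix.

We prove both conjectures over every field, with constants that do not depend on the field.
Over the algebraic closure of a finite field, this determines exactly which Brascamp--Lieb inequalities hold for given polynomial maps.
The proof adapts the handicap argument behind Chao and Yu's theorem on hypergraph joints.
We use it to factor an arbitrary weight on a finite set into orders of vanishing, one for each dimension, that can be achieved on every subvariety of that dimension.
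\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Loomis--Whitney inequality and its generalizations}
How large can a finite set be if several of its projections are small?
For a set in three-dimensional space and the three coordinate planes, the Loomis--Whitney inequality \cite{LW} bounds its size by the square root of the product of the sizes of the projections.
Finner \cite{Fin} treated arbitrary families of coordinate projections, where the admissible exponents are the fractional covers of a hypergraph.

For general linear maps, the role of a fractional cover is played by a condition on subspaces.
The following theorem was proved by Bennett, Carbery, Christ and Tao \cite{BCCT} for finitely generated abelian groups, and by Christ, Demmel, Knight, Scanlon and Yelick \cite{CDKSY} for vector spaces.

\begin{theorem}[Discrete Brascamp--Lieb inequality]\label{thm:linear}
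Let $\pi_j:V\to V_j$, $j\in[m]$, be linear maps of finite-dimensional vector spaces, and let $p_1,\dots,p_m\in(0,1]$.
If $\dim L\le\sum_jp_j\dim\pi_j(L)$ for every subspace $L\subseteq V$, then every finite $S\subseteq V$ satisfies $\abs{S}=O\big(\prod_j\abs{\pi_j(S)}^{p_j}\big)$.
\end{theorem}

\subsection{Polynomial maps}
Slavov \cite[Conjecture 8]{Sla} conjectured that Theorem~\ref{thm:linear} extends to morphisms of affine varieties over any field, if the dimension condition is imposed on all irreducible subvarieties over the algebraic closure.
The closest earlier result that we know is due to Johnsrude \cite[Theorem 9.4]{Joh}.
It concerns polynomial maps between lattices, and it assumes a scaling identity together with the linear dimension condition for the differentials at every complex point.
Duncan \cite{Dun} proved a weighted inequality for integrals on real varieties, which is of a different kind.

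Our first result proves the conjecture.
We fix the following notation for the whole paper.
The field $\FF$ is algebraically closed, of any characteristic.
A \emph{subvariety} is a non-empty irreducible Zariski closed set.
The set $X\subseteq\FF^N$ is non-empty and Zariski closed, it has dimension $d$, and $\deg X$ is the sum of the degrees of its irreducible components.
For $j\in[m]$, the map $\pi_j:\FF^N\to\FF^{d_j}$ is given by polynomials of degree at most $\Delta$, where $d_j,\Delta\ge1$.

\begin{theorem}[Brascamp--Lieb for polynomial maps]\label{thm:BL}
Let $p_1,\dots,p_m>0$, and suppose that
\begin{equation}\label{eq:dim}
\dim Z\le\sum_{j=1}^mp_j\dim\overline{\pi_j(Z)}\quad\text{for every subvariety }Z\subseteq X.
\end{equation}
Then all finitely supported functions $f_j:\FF^{d_j}\to\RR_{\ge0}$ satisfy
\[\sum_{x\in X}\prod_{j=1}^mf_j(\pi_j(x))^{p_j}\le C\prod_{j=1}^m\Big(\sum_{y}f_j(y)\Big)^{p_j},\qquad\text{where } C=(m\Delta)^d\deg X\prod_{j=1}^m(d_j!)^{p_j}.\]
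\end{theorem}

To obtain Slavov's statement over an arbitrary field, embed the varieties in affine spaces, pass to the algebraic closure, and let the $f_j$ be indicator functions.
Theorem~\ref{thm:BL} also gives the weighted and field-independent forms that are discussed in \cite{Sla}.
We have not tried to optimize $C$.

The hypothesis cannot be weakened in general.

\begin{proposition}\label{prop:necessary}
Let $\FF$ be the algebraic closure of a finite field.
Then the inequality in Theorem~\ref{thm:BL} holds with some finite constant if and only if \eqref{eq:dim} holds.
\end{proposition}

Over these fields, therefore, the only obstructions to a Brascamp--Lieb inequality are the points of subvarieties over finite subfields.
We make no claim of necessity in characteristic zero.

\subsection{Counting frames}
Slavov was led to his conjecture by the following problem.
Given a group $G$ acting linearly on an $r$-dimensional space, a basis $u_1,\dots,u_r$ and a finite set $E$, how many $g\in G$ send every $u_i$ into $E$?

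He proved the bound $O_r(\abs{E}^{r-1/r})$ for special linear groups.
For orthogonal groups he proved the bound $O(\abs{E}^{r/2})$ when $r\in\{2,3\}$, and showed that his conjecture implies it for all $r$.
For real orthonormal bases, he derived this bound unconditionally from \cite{BCELM}.
For symplectic groups he made a separate conjecture \cite[Section 1.4]{Sla}, that the exponent is $3r/4$.
This was known only for $r=2$.

\begin{theorem}[Frames]\label{thm:frames}
Let $V$ be an $r$-dimensional vector space over any field, with basis $u_1,\dots,u_r$, and let $E\subseteq V$ be finite.
For $G\subseteq\mathrm{GL}(V)$, let $N_G$ be the number of $g\in G$ with $gu_i\in E$ for all $i\in[r]$.
\begin{enumerate}
\item If $G$ is the orthogonal group of a quadratic form whose polar form is non-degenerate, then $N_G=O_r(\abs{E}^{r/2})$.
\item If $G$ is the symplectic group of a non-degenerate alternating form, then $N_G=O_r(\abs{E}^{3r/4})$.
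\end{enumerate}
\end{theorem}

For $r\ge2$, the examples in \cite[Section 2.1]{Sla} show that neither exponent can be lowered in a bound valid over all fields.
They show this even for the stabilizer of a spanning set $E$, whose size is at most $N_G$ when the basis is chosen inside $E$.

\subsection{The joints problem and its connection to polynomial maps}
A \emph{joint} of a family of lines in $\FF^d$ is a point that lies on $d$ of them with independent directions.
The order of magnitude of the maximum number of joints was first determined by Guth and Katz \cite{GK}, in $\RR^3$.
Yu and Zhao \cite{YZ} introduced \emph{handicaps} to sharpen the constant, and Tidor, Yu and Zhao \cite{TYZ} used them to treat joints of varieties.

Chao and Yu \cite{CY} then considered \emph{hypergraph joints}.
These are points at which several flats meet in the same pattern as a prescribed family of coordinate subspaces.
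They showed that the handicap argument factors any weight on the joints into weights that have bounded sums along the flats.
From this they derived an entropic inequality, and recovered Finner's theorem by applying their bound to the fibers of coordinate projections.

It is tempting to view a point $x\in X$ in the same way, as a joint of the fibers of $\pi_1,\dots,\pi_m$ through it.
However, being a joint is a condition on tangent spaces, and \eqref{eq:dim} gives no such information.

\begin{example}
Suppose that $\FF$ has characteristic different from $2$, and let $X=\FF^3$ with
\[\pi_1=(y,\ z-xy),\qquad\pi_2=(x,\ z+xy),\qquad\pi_3=(x-y,\ z+x^2-xy).\]
The fibers through $(x,y,z)$ are lines with directions $(1,0,y)$, $(0,1,-x)$ and $(1,1,y-x)$.
These are always coplanar, so no point is a joint of its fibers.

Nevertheless, \eqref{eq:dim} holds with $p_1=p_2=p_3=1/2$.
A curve is contracted by at most one of the maps.
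If a surface were mapped to a curve by both $\pi_1$ and $\pi_2$, it would be invariant under $(x,y,z)\mapsto(x+s,y,z+sy)$ and $(x,y,z)\mapsto(x,y+t,z-tx)$ for all $s,t$.
This is impossible, since these maps generate a transitive group.
\end{example}

\subsection{A common generalization}
The symplectic bound is not an instance of Theorem~\ref{thm:BL}.
Indeed, one vector of a symplectic frame can move along a line while the others stay fixed, so \eqref{eq:dim} forces $p_j\ge1$ for every $j$.
We will prove a stronger theorem in which several choices of exponents may be used at once.
A \emph{chain} in $\ZZ_{\ge0}^m$ is a finite set of vectors that is totally ordered by the coordinatewise order.

\begin{definition}
For $\vec e\in\ZZ_{\ge0}^m$, let $D(\vec e)$ be the largest dimension of a subvariety $Z\subseteq X$ with $\dim\overline{\pi_j(Z)}\le e_j$ for all $j$.
A finite set $\cP\subseteq\RR_{>0}^m$ \emph{covers} $X$ if for every chain there is some $\vec p\in\cP$ such that $D(\vec e)\le\vec p\cdot\vec e$ for all $\vec e$ in the chain.
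\end{definition}

A single vector $\vec p$ covers $X$ exactly when \eqref{eq:dim} holds.

\begin{example}
Let $X$ consist of the pairs of vectors in $\FF^2$ with determinant $1$, and let $\pi_1,\pi_2$ be the two vectors.
We have $D(1,0)=D(0,1)=1$, but no chain contains both $(1,0)$ and $(0,1)$.
We will see in Section~\ref{sec:frames} that $\{(1,\frac12),(\frac12,1)\}$ covers $X$.
\end{example}

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $\cP$ covers $X$, and let $\mu_j$ be a finitely supported probability distribution on $\FF^{d_j}$ for each $j\in[m]$. Then
\[\sum_{x\in X}\ \min_{\vec p\in\cP}\ \prod_{j=1}^m\left(\frac{\mu_j(\pi_j(x))}{d_j!}\right)^{p_j}\le(m\Delta)^d\deg X.\]
\end{theorem}

\subsection{Proof strategy}
We follow the plan of \cite{CY}.
A handicap is chosen so that each point receives a prescribed share of the vanishing conditions.
That share is then bounded locally, by taking a leading exponent and differentiating away some of its coordinates.

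We change the argument in two ways.
First, we run it in each target space $\FF^{d_j}$, and we test against all subvarieties through a point instead of a given list of flats.
This factors the weight of a point into $d_j$ numbers.
The $k$-th number is an order of vanishing, relative to the degree, that is available on every $k$-dimensional subvariety.
Second, we pull the resulting polynomials back to $X$ and cut $X$ down to points with B\'ezout's theorem, choosing new polynomials on each component that arises.
The subvarieties in \eqref{eq:dim} appear as these components.

The numbers in the factorization are a many-point analogue of the successive minima of Ambro and Ito \cite{AI}, who compare the product of such minima at one point with a volume.
The use of derivatives to control base loci goes back at least to Ein, K\"uchle and Lazarsfeld \cite{EKL}.
Comparisons between the degree of a variety and a product of degrees of equations appear in the work of Chardin and Philippon \cite{CP} and Walsh \cite{Wal}.
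We do not use the results of these papers.

As in \cite{CY}, the outcome can be stated in terms of Shannon entropy.

\begin{theorem}[Shearer's inequality for polynomial maps]\label{thm:entropy}
Assume \eqref{eq:dim}, and let $C$ be as in Theorem~\ref{thm:BL}. Then every finitely supported random point $x$ of $X$ satisfies
\[H(x)\le\sum_{j=1}^mp_jH(\pi_j(x))+\log_2C.\]
\end{theorem}

\subsection*{Paper organization}
Section~\ref{sec:tools} collects standard facts about multiplicities.
Section~\ref{sec:key} states the key inequality and deduces Theorems~\ref{thm:main}, \ref{thm:BL} and~\ref{thm:entropy} from it, together with Proposition~\ref{prop:necessary}.
The key inequality is proved in Section~\ref{sec:poly}, and Theorem~\ref{thm:frames} in Section~\ref{sec:frames}.

\section{Toolbox}\label{sec:tools}

The \emph{Hasse derivatives} of a polynomial $P$ are defined by $P(y+z)=\sum_\gamma\Hasse^\gamma P(y)z^\gamma$, so that $\Hasse^\gamma z^\beta=\binom{\beta}{\gamma}z^{\beta-\gamma}$.
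The \emph{multiplicity} $\mult_yP$ is the least $\abs{\gamma}$ with $\Hasse^\gamma P(y)\ne0$, and $\mult_y0=\infty$.
It is independent of the affine coordinates, and it is additive under products.
In every characteristic we have
\begin{equation}\label{eq:hasse}
\deg\Hasse^\gamma P\le\deg P,\qquad\mult_y\Hasse^\gamma P\ge\mult_yP-\abs{\gamma};
\end{equation}
see \cite[Section 2]{DKSS}.
For a polynomial map $\pi$ we also have $\mult_x(P\circ\pi)\ge\mult_{\pi(x)}P$.

The \emph{lowest form} of a non-zero polynomial is its non-zero homogeneous part of smallest degree.

\begin{lemma}\label{lem:cone}
Let $W\subseteq\FF^a$ be a $k$-dimensional subvariety containing the origin.
For a generic choice of linear coordinates $z_1,\dots,z_a$, no non-zero polynomial whose lowest form involves only $z_1,\dots,z_k$ vanishes identically on $W$.
\end{lemma}
\begin{proof}
The lowest form of a polynomial that vanishes on $W$ vanishes on the tangent cone of $W$ at the origin.
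This cone has dimension $k$ \cite[Chapter III, \S3]{Mum}.
By Noether normalization, a generic linear projection maps it onto $\FF^k$, so no non-zero form in $z_1,\dots,z_k$ vanishes on it.
\end{proof}

For a subvariety $Z$, let $\mult_xZ$ be the multiplicity of its local ring at $x$.
This is a positive integer for $x\in Z$, and we set it to be $0$ for $x\notin Z$.
If $Z$ is the point $x$, it equals $1$.

\begin{theorem}[B\'ezout's theorem with multiplicities]\label{thm:bezout}
Let $Z\subseteq\FF^N$ be a subvariety of dimension $i\ge1$, and let $Q$ be a polynomial that does not vanish identically on $Z$.
Then the irreducible components $Z_l$ of $Z\cap\{Q=0\}$ have dimension $i-1$, and there are positive integers $a_l$ such that
\[\sum_la_l\deg Z_l\le\deg Q\cdot\deg Z\qquad\text{and}\qquad\sum_la_l\mult_xZ_l\ge\mult_xQ\cdot\mult_xZ\quad\text{for all }x\in Z.\]
\end{theorem}

Here $a_l$ is the order of vanishing of $Q|_Z$ along $Z_l$.
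The first inequality follows from \cite[Theorem I.7.7]{Har}, and the second from \cite[Theorems 14.7 and 14.9]{Mat}.

\section{Key inequality}\label{sec:key}

The following statement involves neither $X$ nor the maps $\pi_j$.
It is the counterpart of the key inequality \cite[Theorem 3.1]{CY}, and we postpone its proof to the next section.

\begin{theorem}\label{thm:key}
Let $a\ge1$, let $\mu$ be a probability distribution with finite support $T\subseteq\FF^a$, and let $0<\lambda<1$.
For every sufficiently large integer $n$, there are real numbers
\[0<b_{y,1}\le b_{y,2}\le\dots\le b_{y,a}\le1\qquad(y\in T)\]
with the following properties.
\begin{enumerate}
\item For every $y\in T$, we have $\prod_{k=1}^ab_{y,k}\ge\lambda\mu(y)/a!$.
\item For every subvariety $W\subseteq\FF^a$ of dimension $k\ge1$, there is a polynomial $P$ of degree at most $n$ that does not vanish identically on $W$ and satisfies $\mult_yP\ge nb_{y,k}$ for all $y\in T\cap W$.
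\end{enumerate}
\end{theorem}

The polynomial may depend on $W$, but the numbers $b_{y,k}$ do not, and there is no restriction on the degree of $W$.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:key}]
Let $T_j$ be the support of $\mu_j$.
It suffices to bound the sum over an arbitrary finite set $S\subseteq X$ with $\pi_j(S)\subseteq T_j$ for all $j$.
Fix $\lambda\in(0,1)$, and apply Theorem~\ref{thm:key} to each $\mu_j$ with the same large $n$.
For $x\in S$, write $b_{j,k}(x)$ for the number attached by the $j$-th application to the point $\pi_j(x)$ and the dimension $k$.

For $s\in(0,1]$, define $\vec e(x,s)\in\ZZ_{\ge0}^m$ by
\[e_j(x,s)=\abs{\{k\in[d_j]:b_{j,k}(x)<s\}}.\]
This is a non-decreasing, left-continuous step function of $s$, and it vanishes for small $s$.
Since $\cP$ covers $X$, we have $D(\vec0)=0$.
Hence, for each $i\in[d]$, there is a largest $s\in(0,1]$ with $D(\vec e(x,s))<i$.
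Call it $\theta_i(x)$.

We first bound the product of these numbers from below.
As $D$ is monotone, we have $\theta_i(x)<s$ if and only if $D(\vec e(x,s))\ge i$.
The values of $\vec e(x,\cdot)$ form a chain, so some $\vec p\in\cP$, depending on $x$, satisfies $D(\vec e(x,s))\le\vec p\cdot\vec e(x,s)$ for all $s$.
Therefore
\[\sum_{i=1}^d\ln\frac1{\theta_i(x)}=\int_0^1D(\vec e(x,s))\frac{ds}s\le\sum_{j=1}^mp_j\int_0^1e_j(x,s)\frac{ds}s=\sum_{j=1}^mp_j\sum_{k=1}^{d_j}\ln\frac1{b_{j,k}(x)}.\]
By the first property in Theorem~\ref{thm:key},
\begin{equation}\label{eq:lower}
\prod_{i=1}^d\theta_i(x)\ge\min_{\vec p\in\cP}\prod_{j=1}^m\left(\frac{\lambda\mu_j(\pi_j(x))}{d_j!}\right)^{p_j}.
\end{equation}

Next, we claim that every subvariety $Z\subseteq X$ of dimension $i$ satisfies
\begin{equation}\label{eq:upper}
\sum_{x\in S\cap Z}\mult_xZ\cdot\theta_1(x)\cdots\theta_i(x)\le(m\Delta)^i\deg Z.
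\end{equation}
We use induction on $i$, the case $i=0$ being clear.
Let $i\ge1$, and put $W_j=\overline{\pi_j(Z)}$ and $k_j=\dim W_j$.
If $k_j\ge1$, let $P_j$ be the polynomial that the second property in Theorem~\ref{thm:key} provides for $W_j$.
If $k_j=0$, let $P_j=1$.
Set
\[Q=\prod_{j=1}^mP_j\circ\pi_j.\]
Then $\deg Q\le m\Delta n$.
No factor vanishes identically on $Z$, and $Z$ is irreducible, so $Q$ does not vanish identically on $Z$.

Let $x\in S\cap Z$.
Since $D(\vec e(x,\theta_i(x)))<i=\dim Z$, there is some $j$ with $k_j>e_j(x,\theta_i(x))$.
For this $j$ we have $k_j\ge1$.
As $b_{j,k}(x)$ is non-decreasing in $k$, we also have $b_{j,k_j}(x)\ge\theta_i(x)$.
Consequently
\[\mult_xQ\ge\mult_{\pi_j(x)}P_j\ge n\theta_i(x).\]
Take $Z_l$ and $a_l$ from Theorem~\ref{thm:bezout}.
Applying the induction hypothesis to each $Z_l$ gives
\begin{align*}
n\sum_{x\in S\cap Z}\mult_xZ\cdot\theta_1(x)\cdots\theta_i(x)
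&\le\sum_la_l\sum_{x\in S\cap Z_l}\mult_xZ_l\cdot\theta_1(x)\cdots\theta_{i-1}(x)\\
&\le(m\Delta)^{i-1}\sum_la_l\deg Z_l\le n(m\Delta)^i\deg Z.
\end{align*}
This proves \eqref{eq:upper}.

Now sum \eqref{eq:upper} over the irreducible components of $X$.
Since $\theta_i(x)\le1$ and $m\Delta\ge1$, we get
\[\sum_{x\in S}\prod_{i=1}^d\theta_i(x)\le(m\Delta)^d\deg X.\]
Combining this with \eqref{eq:lower} and letting $\lambda\to1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BL} assuming Theorem~\ref{thm:main}]
We may assume that no $f_j$ is identically zero.
Take $\cP=\{\vec p\}$ and $\mu_j=f_j/\sum_yf_j(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy} assuming Theorem~\ref{thm:BL}]
Let $\mu$ be the distribution of $x$, and let $\mu_j$ be that of $\pi_j(x)$.
By Jensen's inequality and Theorem~\ref{thm:BL},
\[H(x)-\sum_jp_jH(\pi_j(x))=\EE\log_2\frac{\prod_j\mu_j(\pi_j(x))^{p_j}}{\mu(x)}\le\log_2\sum_{x'\in X}\prod_j\mu_j(\pi_j(x'))^{p_j}\le\log_2C.\qedhere\]
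\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary} assuming Theorem~\ref{thm:BL}]
Only necessity remains to be shown.
Let $Z\subseteq X$ be a subvariety, and choose a finite field $\FF_q$ over which $Z$, the maps $\pi_j$ and the subvarieties $W_j=\overline{\pi_j(Z)}$ are all defined.
Let $f_j$ be the indicator function of $W_j(\FF_{q^s})$.
The left hand side of the inequality is then at least $\abs{Z(\FF_{q^s})}$.
By the Lang--Weil estimate \cite{LaW}, each of these subvarieties $W$ has $(1+o(1))q^{s\dim W}$ points over $\FF_{q^s}$ as $s\to\infty$.
Comparing exponents gives \eqref{eq:dim}.
\end{proof}

\section{Proof of the key inequality}\label{sec:poly}

Fix $a$, $\mu$ and $T$ as in Theorem~\ref{thm:key}, and fix $n\ge1$.
We choose a handicap in Section~\ref{sub:handicap}, use it to define the numbers $b_{y,k}$ in Section~\ref{sub:thresholds}, and bound their product in Section~\ref{sub:vanishing}.

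\subsection{Choosing the handicap}\label{sub:handicap}
Put $M=\binom{n+a}{a}$.
For $\vec\beta\in\ZZ^T$, let $V(\vec\beta)$ be the space of polynomials $P$ on $\FF^a$ of degree at most $n$ with $\mult_yP\ge\beta_y$ for all $y\in T$.
It has dimension $M$ if all $\beta_y\le0$, and it is zero if some $\beta_y>n$.
Write $\one\in\ZZ^T$ for the all-ones vector and $\one_y$ for the unit vector at $y$.

A \emph{handicap} is a vector $\vec\alpha\in\ZZ^T$.
It prescribes the order in which vanishing conditions are imposed, through the decreasing sequence of spaces $V(\vec\alpha+t\one)$, $t\in\ZZ$.
Define
\[B_y(\vec\alpha)=\sum_{t\in\ZZ}\big(\dim V(\vec\alpha+t\one)-\dim V(\vec\alpha+t\one+\one_y)\big).\]
In the language of \cite{TYZ,CY}, this counts the new conditions imposed at $y$ when $y$ wins every tie in the priority order.
Because each point is allowed to win its own ties, we can find the handicap by minimizing a single function.

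\begin{lemma}\label{lem:handicap}
There is a handicap $\vec\alpha$ with $B_y(\vec\alpha)\ge\mu(y)M$ for all $y\in T$.
\end{lemma}
\begin{proof}
Let
\[\Psi(\vec\alpha)=\sum_{t\le0}\big(M-\dim V(\vec\alpha+t\one)\big)-\sum_{t>0}\dim V(\vec\alpha+t\one).\]
Both sums have finitely many non-zero terms.
Directly from the definition,
\[\Psi(\vec\alpha+\one)=\Psi(\vec\alpha)+M\qquad\text{and}\qquad\Psi(\vec\alpha+\one_y)=\Psi(\vec\alpha)+B_y(\vec\alpha).\]
Hence $F(\vec\alpha)=\Psi(\vec\alpha)-M\sum_y\mu(y)\alpha_y$ is invariant under adding $\one$.
If $\max_y\alpha_y=0$, then the first sum in $\Psi$ vanishes and the second is at most $nM$, so
\[F(\vec\alpha)\ge-nM+M\sum_y\mu(y)\abs{\alpha_y}.\]
As $\mu$ is positive on $T$, it follows that $F$ attains its minimum on $\ZZ^T$.
At a minimizer we have $0\le F(\vec\alpha+\one_y)-F(\vec\alpha)=B_y(\vec\alpha)-M\mu(y)$ for every $y$.
\end{proof}

We fix such a handicap for the rest of the section.

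\subsection{Thresholds of subvarieties}\label{sub:thresholds}
For a subvariety $W\subseteq\FF^a$, let $\tau(W)$ be the largest integer $t$ such that some polynomial in $V(\vec\alpha+t\one)$ does not vanish identically on $W$.
Then
\[-\max_y\alpha_y\le\tau(W)\le n-\max_y\alpha_y.\]
For $y\in T$ and $k\in[a]$, define the integer
\[\rho_k(y)=\alpha_y+\min\{\tau(W): W\text{ is a subvariety of dimension }k\text{ containing }y\}.\]

If $W'\subseteq W$, then $\tau(W')\le\tau(W)$.
Moreover, a subvariety of dimension $k+1$ through $y$ contains one of dimension $k$ through $y$.
Thus
\begin{equation}\label{eq:monotone}
\rho_1(y)\le\rho_2(y)\le\dots\le\rho_a(y)\le n.
\end{equation}

We set $b_{y,k}=\rho_k(y)/n$.
The second property in Theorem~\ref{thm:key} is now immediate.
Given $W$ of dimension $k\ge1$, take $P\in V(\vec\alpha+\tau(W)\one)$ that does not vanish identically on $W$.
For $y\in T\cap W$ we have $\mult_yP\ge\alpha_y+\tau(W)\ge\rho_k(y)$.

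\subsection{The vanishing lemma}\label{sub:vanishing}
It remains to show that the thresholds at $y$ are large when $B_y(\vec\alpha)$ is large.
The proof is modeled on the vanishing argument in \cite[Section 4.3]{CY}, with tangent cones in place of flats.

\begin{lemma}\label{lem:vanishing}
For each $y\in T$, the number $B_y(\vec\alpha)$ is at most the number of $\gamma\in\ZZ_{\ge0}^a$ such that $\gamma_1+\dots+\gamma_k\le\rho_k(y)$ for all $k\in[a]$.
\end{lemma}
\begin{proof}
For each $k$, let $W_k$ attain the minimum in the definition of $\rho_k(y)$.
Choose affine coordinates $z_1,\dots,z_a$ centered at $y$ such that the conclusion of Lemma~\ref{lem:cone} holds for all of $W_1,\dots,W_a$.
Order exponents lexicographically, comparing first the exponent of $z_a$, then that of $z_{a-1}$, and so on.

Fix $t\in\ZZ$ and put $h=\alpha_y+t$.
If $h<0$, the $t$-th term of $B_y(\vec\alpha)$ is zero.
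Otherwise, send each $P\in V(\vec\alpha+t\one)$ to its homogeneous part $P_h$ of degree $h$.
This linear map has kernel $V(\vec\alpha+t\one+\one_y)$.
The $t$-th term of $B_y(\vec\alpha)$ is therefore the dimension of the image, which is the number of distinct leading exponents of non-zero forms $P_h$.
Different values of $t$ give exponents of different total degrees.
So it suffices to show that every such leading exponent $\gamma$ satisfies the stated inequalities.

Let $\gamma$ be the leading exponent of $P_h$, and fix $k\in[a]$.
Put
\[\gamma'=(0,\dots,0,\gamma_{k+1},\dots,\gamma_a)\qquad\text{and}\qquad Q=\Hasse^{\gamma'}P.\]
By \eqref{eq:hasse}, we have $Q\in V(\vec\alpha+(t-\abs{\gamma'})\one)$.

A monomial $z^\beta$ of $P_h$ contributes to $\Hasse^{\gamma'}P_h$ only if $\beta_i\ge\gamma_i$ for all $i>k$.
Since $\gamma$ is the leading exponent, this forces $\beta_i=\gamma_i$ for all $i>k$, and then $\binom{\beta}{\gamma'}=1$.
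Hence $\Hasse^{\gamma'}P_h$ is the coefficient of $z^{\gamma'}$ in $P_h$, regarded as a polynomial in $z_{k+1},\dots,z_a$.
This coefficient is a non-zero form in $z_1,\dots,z_k$, and it is the lowest form of $Q$.

By the choice of coordinates, $Q$ does not vanish identically on $W_k$.
Thus $t-\abs{\gamma'}\le\tau(W_k)$.
Adding $\alpha_y$ to both sides gives $\gamma_1+\dots+\gamma_k=h-\abs{\gamma'}\le\rho_k(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By Lemma~\ref{lem:handicap} we have $B_y(\vec\alpha)>0$, so Lemma~\ref{lem:vanishing} shows that all $\rho_k(y)$ are non-negative.
The two lemmas then give
\[\prod_{k=1}^a\frac{\rho_k(y)+1}{n+1}\ge\frac{\mu(y)M}{(n+1)^a}\ge\frac{\mu(y)}{a!}.\]
By \eqref{eq:monotone}, every factor on the left is at most $1$, so every factor is at least $\mu(y)/a!$.
In particular, each $\rho_k(y)$ tends to infinity with $n$.
Since $T$ is finite, for all large $n$ we have $b_{y,k}>0$ and
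\[\prod_{k=1}^ab_{y,k}\ge\prod_{k=1}^a\frac{\rho_k(y)}{\rho_k(y)+1}\cdot\prod_{k=1}^a\frac{\rho_k(y)+1}{n+1}\ge\frac{\lambda\mu(y)}{a!}\]
for every $y\in T$.
The remaining assertions were proved in Section~\ref{sub:thresholds}.
\end{proof}

\section{Application to frames}\label{sec:frames}

In this section we prove Theorem~\ref{thm:frames}.
After extending scalars, we may assume that $V=\FF^r$.
Let $\langle\cdot,\cdot\rangle$ be the polar form of the quadratic form $q$ in the orthogonal case, and the alternating form in the symplectic case.
Let $\Gamma=(\langle u_i,u_j\rangle)_{i,j}$, which is an invertible matrix.

Let $X\subseteq V^r$ be the set of tuples $(x_1,\dots,x_r)$ with Gram matrix $\Gamma$.
In the orthogonal case we also require $q(x_i)=q(u_i)$ for all $i$.
Every tuple in $X$ is a basis.
We take $m=r$ and $\pi_j(x)=x_j$, so that $d_j=r$ and $\Delta=1$.

\subsection{Subvarieties of frames}
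The next lemma is the only geometric input.
For the orthogonal group in characteristic different from $2$, it amounts to the dimension condition verified in \cite{Sla}.
We include a proof that covers both groups.

\begin{lemma}\label{lem:frames}
Let $Z\subseteq X$ be a subvariety, and put $k_j=\dim\overline{\pi_j(Z)}$.
There are $\zeta_1,\dots,\zeta_r\in\{0,1\}$ with $\zeta_j\le k_j$ such that
\begin{equation}\label{eq:frames}
2\dim Z\le\sum_{j=1}^r(k_j+\zeta_j)
\end{equation}
and the following hold.
\begin{enumerate}
\item In the orthogonal case, $\zeta_j=0$ for all $j$.
\item In the symplectic case, if $(\Gamma^{-1})_{ab}\ne0$ and $k_a=\zeta_a=1$, then $\zeta_b=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in an algebraically closed extension $\Omega$ of $\FF$ of infinite transcendence degree.
Let $x=(x_1,\dots,x_r)$ be a generic point of $Z$ over $\FF$, and let $Y_j$ be the set of $\Omega$-points of $\overline{\pi_j(Z)}$.
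For $0\le l\le r$, let $K_l$ be the algebraic closure in $\Omega$ of the field generated over $\FF$ by the coordinates of $x_1,\dots,x_l$.
Put $h_j^l=\td(x_j/K_l)$.
Then $h_j^0=k_j$ and $\sum_{l=1}^rh_l^{l-1}=\dim Z$.

Fix $l\in[r]$.
For $j>l$, let $Y_j^l$ be the smallest closed set defined over $K_l$ that contains $x_j$.
The product of these sets is irreducible, because $K_l$ is algebraically closed.
Let $(w_j^l)_{j>l}$ be a generic point of the product over $K_l$, and put $w_j^l=x_j$ for $j\le l$.
The tuple $w^l=(w_1^l,\dots,w_r^l)$ has two properties.
\begin{itemize}
\item[(a)] Each $w_j^l$ satisfies exactly the same polynomial equations over $K_l$ as $x_j$.
\item[(b)] A polynomial over $\FF$ that is non-zero at $x$ is non-zero at $w^l$.
\end{itemize}
Property (b) holds because $(x_j)_{j>l}$ lies in the product.
In particular, $w^l$ is a basis of $\Omega^r$.

Let $L_l$ be the algebraic closure of the field generated over $K_{l-1}$ by the $w_j^l$ with $j>l$, and define
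\[\zeta_l=\td(x_l/L_l).\]
The equations $\langle v,w_j^l\rangle=\Gamma_{lj}$, for $j\ne l$, define a line $\ell_l$ over $L_l$.
By (a), this line contains $x_l$, so $\zeta_l\le1$.
Its direction $v_l$ is orthogonal to $w_j^l$ for all $j\ne l$, and hence $\langle v_l,x_l\rangle\ne0$.
If $\zeta_l=1$, then $x_l$ is a generic point of $\ell_l$ over $L_l$.
Thus
\begin{equation}\label{eq:line}
\zeta_l=1\quad\Longrightarrow\quad\ell_l\subseteq Y_l,
\end{equation}
and in particular $\zeta_l\le k_l$.

We compute the transcendence degree of $(x_l,w_{l+1}^l,\dots,w_r^l)$ over $K_{l-1}$ in two ways.
Adjoining $x_l$ first shows that it equals $h_l^{l-1}+\sum_{j>l}h_j^l$.
Adjoining $x_l$ last and using (a) shows that it is at most $\sum_{j>l}h_j^{l-1}+\zeta_l$.
Hence
\[h_l^{l-1}\le\sum_{j>l}(h_j^{l-1}-h_j^l)+\zeta_l.\]
When we sum over $l$, the terms for each $j$ telescope, and we obtain
\[\dim Z\le\sum_j(k_j-h_j^{j-1})+\sum_l\zeta_l=\sum_j(k_j+\zeta_j)-\dim Z.\]
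This is \eqref{eq:frames}.

In the orthogonal case, $q$ is constant on $Y_l$.
It is not constant on $\ell_l$, since the coefficient of $t$ in $q(x_l+tv_l)$ is $\langle x_l,v_l\rangle\ne0$.
By \eqref{eq:line}, this proves (1).

For (2), note that $\Gamma^{-1}$ is alternating, so $a\ne b$.
Suppose that $k_a=\zeta_a=\zeta_b=1$.
By \eqref{eq:line}, the irreducible curve $Y_a$ is the line $\ell_a$.
This line is therefore defined over $\FF$, and we may take $v_a\in\FF^r$.
For $j\ne a$, the equation $\langle v_a,w_j^a\rangle=0$ then has coefficients in $\FF$.
By (a), the functional $\langle v_a,\cdot\rangle$ vanishes on $Y_j$ for every $j\ne a$.
Since $\ell_b\subseteq Y_b$, it follows that $\langle v_a,v_b\rangle=0$.

Now consider the basis $w^b$, and let $\Gamma'$ be its Gram matrix.
The vector $v_a$ is orthogonal to $w_j^b\in Y_j$ for all $j\ne a$, and $v_b$ is orthogonal to $w_j^b$ for all $j\ne b$.
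So $v_a$ and $v_b$ are non-zero multiples of the $a$-th and $b$-th vectors of the dual basis.
Consequently $\langle v_a,v_b\rangle$ is a non-zero multiple of $(\Gamma'^{-1})_{ab}$, and this entry must vanish.
However, the corresponding cofactor of the Gram matrix is a polynomial over $\FF$ that is non-zero at $x$, because $(\Gamma^{-1})_{ab}\ne0$.
By (b) it is non-zero at $w^b$, which is a contradiction.
\end{proof}

\subsection{Counting}
\begin{proof}[Proof of Theorem~\ref{thm:frames} using Theorem~\ref{thm:main}]
In the orthogonal case, Lemma~\ref{lem:frames} shows that the single vector $(\frac12,\dots,\frac12)$ covers $X$.

In the symplectic case, $\Gamma^{-1}$ is an invertible alternating matrix, so its Pfaffian is non-zero.
Hence $[r]$ can be partitioned into pairs $\{a,b\}$ with $(\Gamma^{-1})_{ab}\ne0$.
Let $\cP$ consist of the $2^{r/2}$ vectors that take the value $1$ on one element of each pair and $\frac12$ on the other.
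We claim that $\cP$ covers $X$.

Consider a chain.
In each pair, let $a$ be an element whose coordinate becomes positive no later than that of the other element $b$.
Then $e_a=0$ implies $e_b=0$ for every $\vec e$ in the chain.
Let $\vec p\in\cP$ have $p_a=1$ and $p_b=\frac12$ in each pair.

Take $\vec e$ in the chain and a subvariety $Z$ with $k_j\le e_j$ for all $j$.
We check that $\zeta_a+\zeta_b\le e_a$ in each pair.
\begin{itemize}
\item If $e_a=0$, then $k_a=k_b=0$, so $\zeta_a=\zeta_b=0$.
\item If $e_a=1$, then $\zeta_a=1$ forces $k_a=1$, and then $\zeta_b=0$ by Lemma~\ref{lem:frames}.
\item If $e_a\ge2$, there is nothing to prove.
\end{itemize}
Now \eqref{eq:frames} gives $\dim Z\le\sum_{\{a,b\}}(e_a+\frac12e_b)=\vec p\cdot\vec e$, which proves the claim.

In either case $X$ is covered by vectors whose entries sum to $\sigma$, where $\sigma=r/2$ in the orthogonal case and $\sigma=3r/4$ in the symplectic case.
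The set $X$ has dimension at most $r^2$.
It is defined by at most $r^2+r$ quadratic equations, so $\deg X\le2^{r^2+r}$ by repeated use of Theorem~\ref{thm:bezout}.
The map $g\mapsto(gu_1,\dots,gu_r)$ sends the elements counted by $N_G$ injectively into $X\cap E^r$.
We may assume that $E$ is non-empty and take every $\mu_j$ to be uniform on $E$.
Theorem~\ref{thm:main} then gives
\[N_G\le\abs{X\cap E^r}\le r^{r^2}\,2^{r^2+r}\,(r!\abs{E})^{\sigma}.\qedhere\]
\end{proof}

\end{document}
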